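# A one-fibre proof of the symmetry theorem for voltage operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubard, Mochán and Montero proved that if a connected premaniplex $X$ covers none of certain premaniplexes attached to a connectivity-preserving voltage operator $(Y,\eta)$, then every automorphism of $X\rtimes_\eta Y$ is a lift of an automorphism of $Y$. We prove this in half a page, directly from the definitions. Restrict an automorphism to one fibre $X\times\{y_0\}$: its $Y$-coordinate is the required covering. The same computation gives a strictly stronger theorem, a sharper bound on the number of extra symmetries, and a description of all lifts.

## 1. The theorem

### Definitions

Let $\mathcal C^m$ be the group generated by $r_0,\dots,r_{m-1}$ subject to $r_i^2=1$ and to $(r_ir_j)^2=1$ for $|i-j|\ge2$. Put $G=\mathcal C^m$ and $H=\mathcal C^n$, and write $s_i$ for the generators of $H$.

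An *$n$-premaniplex* is a nonempty left $H$-set, finite or infinite. Its elements are *flags*, and $x$ is joined to $s_ix$ by an edge of colour $i$ (a *semi-edge* if $s_ix=x$). It is *connected* if the action is transitive. A *homomorphism* is an equivariant map, and a *covering* is a surjective homomorphism. We write maps on the left. Since a homomorphism satisfies $f(hx)=hf(x)$, we have:

**(R)** Two homomorphisms from a connected premaniplex that agree at one flag are equal.

A *voltage operator* [2] consists of an $m$-premaniplex $Y$ and a map $\eta:G\times Y\to H$ with
$$\eta(g'g,y)=\eta(g',gy)\,\eta(g,y).$$
Here $\eta(g,y)$ is the voltage of the path that starts at $y$ and follows the word $g$ from right to left. For an $n$-premaniplex $X$, the $m$-premaniplex $X\rtimes_\eta Y$ is the set $X\times Y$ with the action
$$g(x,y)=(\eta(g,y)x,\;gy).$$
The operator *preserves connectivity* if $X\rtimes_\eta Y$ is connected whenever $X$ is.

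The projection $\pi(x,y)=y$ is a covering. An automorphism $\gamma$ of $X\rtimes_\eta Y$ is a *lift* of $\tau\in\operatorname{Aut}Y$ if $\pi\gamma=\tau\pi$. It is *induced* if $\gamma=a\times\mathrm{id}$ for some $a\in\operatorname{Aut}X$. We identify $\operatorname{Aut}X$ with the group of induced automorphisms.

Write $G_y$ for the stabiliser of $y\in Y$. Fix $y_0\in Y$ and put $L=G_{y_0}$. Then
$$\zeta:L\to H,\qquad \zeta(g)=\eta(g,y_0)$$
is a group homomorphism. Define
$$Z_y=H/\zeta(L\cap G_y)\quad(y\in Y),\qquad\qquad D=\{y\in Y:\ \ker\zeta\text{ fixes }y\}.$$
The $n$-premaniplexes $Z_y$ and the set $D$ do not depend on $X$.

### Statement

**Theorem 1.** *Let $X$ be connected and let $(Y,\eta)$ preserve connectivity.*

*(a) If $X$ covers no $Z_y$ with $G_y\ne L$, then every automorphism of $X\rtimes_\eta Y$ is a lift of an automorphism of $Y$.*

*(b) If $X$ covers no $Z_y$ with $y\ne y_0$, then every automorphism of $X\rtimes_\eta Y$ is induced.*

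*(c) In both hypotheses it suffices to consider $y\in D$.*

Part (a) is the main theorem of Hubard, Mochán and Montero [1, Theorem 6.11], and (b) is its companion [1, Theorem 5.7]. They index the $Z_y$ by elements $\upsilon\in G$. To translate, put $y=\upsilon y_0$, or $y=\upsilon^{-1}y_0$ with the other convention for conjugation. Their conditions $\upsilon\notin\operatorname{Norm}_G(L)$ and $\upsilon\notin L$ then become $G_y\ne L$ and $y\ne y_0$. All references to [1] are to the arXiv version of December 2023.

### Previous work

Orbanić, Pellicer and Weiss [4] treated the medial and the truncation of maps. Brinkmann, Buccoliero and Van den Camp [5] determined in which genera certain local operations can increase the symmetry of a polyhedral map.

The only proof of (a) and (b) that I know is the one in [1]. It presents $X$, $Y$ and $X\rtimes_\eta Y$ as coset spaces and expresses their automorphism groups as quotients of normalisers. It then obtains a covering $X\to Z_y$ from an inclusion of subgroups. A separate argument, with voltages normalised on a spanning tree, recognises the induced automorphisms. Altogether it uses ten auxiliary results (3.1, 4.1, 4.2, 5.1–5.6 and 6.10 of [1]) and three results from Orbanić's theory of $F$-actions [3].

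### What is new

The main contribution is the proof in Section 2. It writes the covering down explicitly, and it obtains both (a) and (b) from the two coordinates of one equation. It uses no normalisers, $F$-actions or spanning trees, and quotes nothing beyond the orbit–stabiliser theorem.

The map $\zeta$ and the premaniplexes $Z_y$ come from [1], and the surjectivity of $\zeta$, reproved below, comes from [2]. Restriction to a fibre is a classical device of covering theory; see [6] for graphs. Here we apply it to automorphisms that need not preserve fibres.

Part (c) is also new. Example 5 is a standard operation for which the hypotheses of (a) and (b) fail for every $X$, while those of (c) hold for every $X$.

Section 3 derives the orbit count and the lifting criterion of [1], improving the first and correcting the second. Example 6 disproves the closing conjecture of [1]. Sections 3 and 4 are not needed for Theorem 1.

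## 2. Proof of Theorem 1

The premaniplex $X\rtimes_\eta Y$ is connected, and hence so is $Y$. Also, $\zeta$ is onto. Indeed, $H$ is itself a connected premaniplex, so for each $h\in H$ some $g\in G$ takes $(1,y_0)$ to $(h,y_0)$ in $H\rtimes_\eta Y$. This says that $g\in L$ and $\zeta(g)=h$.

Let $\gamma$ be an automorphism of $X\rtimes_\eta Y$, and write
$$\gamma(x,y_0)=(a(x),c(x)).$$
For $g\in L$ we have $g(x,y_0)=(\zeta(g)x,y_0)$. So the two coordinates of the equation $\gamma g=g\gamma$ read
$$a(\zeta(g)x)=\eta(g,c(x))\,a(x),\tag{1}$$
$$c(\zeta(g)x)=g\,c(x).\tag{2}$$

Fix $x_0\in X$ and put $y=c(x_0)$. We claim that **$c$ is a covering of $Z_y$ by $X$.** Since $\zeta$ is onto, (2) shows that $c(hx)$ depends only on $h$ and $c(x)$. Hence $h\cdot c(x):=c(hx)$ defines a transitive action of $H$ on $c(X)$, for which $c$ is a covering. By (2), $\zeta(g)\cdot y=gy$, so the stabiliser of $y$ in $H$ is $\zeta(L\cap G_y)$. Thus $c(X)\cong Z_y$, as claimed.

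(a) The hypothesis forces $G_y=L$, so $\tau(gy_0):=gy$, for $g\in G$, defines an automorphism of $Y$. The homomorphisms $\pi\gamma$ and $\tau\pi$ agree at $(x_0,y_0)$. By (R) they are equal.

(b) The hypothesis forces $y=y_0$. Since $x_0$ was arbitrary, $c\equiv y_0$. Now (1) says that $a(hx)=ha(x)$ for all $h\in H$. Hence $a\times\mathrm{id}$ is a homomorphism that agrees with $\gamma$ at $(x_0,y_0)$. By (R), $\gamma=a\times\mathrm{id}$, and $a$ is bijective because $\gamma$ is.

(c) We applied the hypotheses only to $y=c(x_0)$. Taking $g\in\ker\zeta$ in (2) shows that this flag lies in $D$. $\qquad\blacksquare$

The proof uses no property of the groups $G$ and $H$, so it applies unchanged to hypermaps.

## 3. Orbits and lifts

In this section $X$ is connected, $(Y,\eta)$ preserves connectivity, and $M=X\rtimes_\eta Y$. We make no assumption about the $Z_y$.

**Corollary 2.** *An automorphism of $M$ that preserves the $Y$-coordinate of one flag is induced. If $\operatorname{Aut}X\le\Gamma\le\operatorname{Aut}M$, then*
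$$[\Gamma:\operatorname{Aut}X]\le|D|.$$
*If moreover $Y$ is finite and $\operatorname{Aut}X$ has $k$ orbits on $X$, then $\Gamma$ has exactly $k|Y|/[\Gamma:\operatorname{Aut}X]$ orbits on $M$.*

For connectivity-preserving operators this is [1, Propositions 4.2 and 4.3], with the bound $|Y|$ on the index improved to $|D|$.

*Proof.* If $\gamma$ preserves the $Y$-coordinate of one flag, then $\pi\gamma=\pi$ by (R). So $c\equiv y_0$, and the argument for (b) shows that $\gamma$ is induced.

Consequently, $\gamma,\gamma'\in\Gamma$ send $(x_0,y_0)$ into the same fibre exactly when $\gamma'\gamma^{-1}\in\operatorname{Aut}X$. By the argument for (c), only fibres over $D$ occur. This bounds the index.

Finally, $\operatorname{Aut}X$ has $k|Y|$ orbits on $M$. By (R), $\Gamma$ acts freely, so each $\Gamma$-orbit is a union of exactly $[\Gamma:\operatorname{Aut}X]$ of them. $\blacksquare$

In particular, the homomorphism that sends a lift of $\tau$ to $\tau$ has kernel $\operatorname{Aut}X$. This is the group extension of [1, Proposition 6.9].

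Equation (1) also describes the lifts. The result is the usual lifting criterion for coverings (compare [6]).

**Corollary 3.** *Let $\tau\in\operatorname{Aut}Y$. The map $\gamma\mapsto a$ is a bijection from the lifts of $\tau$ to the permutations $a$ of $X$ satisfying*
$$a\bigl(\eta(g,y_0)x\bigr)=\eta(g,\tau y_0)\,a(x)\qquad(g\in L,\ x\in X).\tag{3}$$

*Proof.* A lift maps the fibre over $y_0$ bijectively onto the fibre over $\tau y_0$. So $a$ is a permutation, and (1) becomes (3). By (R), $a$ determines the lift.

Conversely, given $a$, define
$$\gamma\bigl(g(x,y_0)\bigr)=g\bigl(a(x),\tau y_0\bigr)\qquad(g\in G,\ x\in X).$$
To see that this is well defined, suppose $g(x,y_0)=g'(x',y_0)$. Then $\ell=g'^{-1}g$ lies in $L$, and $x'=\zeta(\ell)x$. Since $\ell$ also fixes $\tau y_0$, (3) gives $\ell(a(x),\tau y_0)=(a(x'),\tau y_0)$, as required.

The map $\gamma$ is equivariant by construction. It takes the fibre over $gy_0$ bijectively onto the fibre over $\tau(gy_0)$. Hence it is an automorphism lifting $\tau$. $\blacksquare$

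**Comparison with [1, Theorems 6.6 and 6.7].** Let $\operatorname{Mon}X$ be the permutation group induced by $H$ on $X$, and let $\bar h$ be the image of $h$ in it. Since $\zeta$ is onto, (3) says that conjugation by $a$ is an endomorphism $\tau_\#$ of $\operatorname{Mon}X$ with
$$\tau_\#\bigl(\overline{\eta(W)}\bigr)=\overline{\eta(\tau W)}\tag{4}$$
for every *closed* path $W$ at $y_0$. Then $a$ is an isomorphism from $X$ to the premaniplex $X_{\tau_\#}$, which has the same flags and in which $h$ acts as $\tau_\#(\bar h)$. Conversely, any such $\tau_\#$ and any isomorphism $a:X\to X_{\tau_\#}$ give (3).

This is the criterion of [1], except that Theorem 6.7 there asserts (4) for *all* paths whenever $\tau$ lifts. That assertion is false, even when a spanning tree has trivial voltages.

For a counterexample, take $n=1$, $m=2$ and $X=H=\{1,s_0\}$. Let $Y$ be an alternately coloured $4$-cycle, with voltage $s_0$ on one edge and $1$ on the others. Then $M$ is an alternately coloured $8$-cycle. The operator preserves connectivity, since the only other connected $1$-premaniplex is a single flag. As $\operatorname{Aut}M$ is transitive on flags, every automorphism of $Y$ lifts, by (R). But the half-turn of $Y$ takes an edge of voltage $1$ to the edge of voltage $s_0$. So (4) for that edge would give $\tau_\#(1)=\bar s_0\neq1$.

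## 4. Examples

In each example $Y=\{1,2,\dots\}$ and $y_0=1$. The edges other than semi-edges form a spanning path with trivial voltages, and each $s_i$ is the voltage of some semi-edge. Thus each set $\{x\}\times Y$ is connected and is joined to $\{s_ix\}\times Y$. So each operator preserves connectivity.

**Example 4 (truncation).** Here $Y=\{1,2,3\}$, and $r_0,r_1,r_2$ act as $\mathrm{id}$, $(1\,2)$, $(2\,3)$. The semi-edges of colour $0$ at $1,2,3$ have voltages $s_0,s_1,s_1$. The other two semi-edges have voltage $s_2$. Therefore
$$\zeta(r_0)=s_0,\qquad\zeta(r_1r_0r_1)=s_1,\qquad\zeta(r_2)=s_2.$$
If $\gamma$ is not induced, then $c$ takes values in $\{2,3\}$ by Corollary 2, and (2) gives
$$c(s_0x)=c(s_1x)=c(x)\ne c(s_2x).$$
So $c$ is exactly the two-colouring of flags found in [4, Proposition 4.4].

**Example 5 (part (c) is strictly stronger).** The *loft* of a map replaces each face by a smaller copy surrounded by a ring of quadrilaterals. Its operator has $Y=\{1,\dots,5\}$ and the following data.

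| Generator | Action on $Y$ | Voltages of semi-edges |
|---|---|---|
| $r_0$ | $(3\,4)$ | $s_0$ at $1,2,5$ |
| $r_1$ | $(2\,3)(4\,5)$ | $s_1$ at $1$ |
| $r_2$ | $(1\,2)$ | $s_1$ at $3,4$; $s_2$ at $5$ |

From the flag $1$, the word $(r_1r_2)^3$ traces the closed path $1,2,3,3,2,1,1$, whose voltage is $s_1s_1=1$. So this word lies in $\ker\zeta$. It acts on $Y$ as the transposition $(4\,5)$.

Together with the table, this shows that $G$ acts as the full symmetric group on $Y$. Hence $L$ acts as the full symmetric group on $\{2,3,4,5\}$. So does its normal subgroup $\ker\zeta$, whose image contains a transposition.

For $y\ne1$ it follows that $G_y\ne L$ and $L=(\ker\zeta)(L\cap G_y)$. Thus $\zeta(L\cap G_y)=H$, and $Z_y$ has a single flag. Every $X$ covers it, so the hypotheses of (a) and (b) never hold.

On the other hand, $D=\{1\}$, so under (c) there is nothing to check. For every connected $3$-premaniplex $X$, every automorphism of its loft is induced. (For polyhedral maps, operations of this size are already treated in [5]. The purpose here is to compare the general criteria.)

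**Example 6 (the conjecture of [1]).** The conjecture at the end of [1] would strengthen the covering in (a) to a decomposition. It says that if some automorphism of $X\rtimes_\eta Y$ is not a lift, then $X\cong W\rtimes_\vartheta Z_y$ for some $y\ne y_0$, some premaniplex $W$ and some connectivity-preserving operator $(Z_y,\vartheta)$. This fails in rank $2$.

Take $m=n=2$ and $Y=\{1,2,3\}$, with $r_0=(1\,2)$ and $r_1=(2\,3)$. Give the semi-edge at $1$ voltage $s_1$, and the semi-edge at $3$ voltage $s_0$. This operator divides every edge of a polygon into three.

Let $X$ be the triangle, which has six flags. Then $X\rtimes_\eta Y$ is the $9$-gon, which has $18$ automorphisms. Since $\operatorname{Aut}Y$ is trivial, Corollary 2 shows that only six of them are lifts.

For $y\ne1$, the group $L\cap G_y$ is the kernel $\langle(r_0r_1)^3\rangle$ of the action on $Y$. Its generator has voltage $s_0s_1$. Hence $Z_y=H/\langle s_0s_1\rangle$ has two flags, with cyclic stabilisers.

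Suppose that $X\cong W\rtimes_\vartheta Z_y$, where $(Z_y,\vartheta)$ preserves connectivity and $W$ has rank $d$. By the first paragraph of Section 2, a cyclic group maps onto $\mathcal C^d$. A cyclic group generated by involutions has order at most $2$. Since $X$ is connected, so is $W$, and therefore $|W|\le2$. Then $X$ has at most four flags, a contradiction.

## References

1. I. Hubard, E. Mochán and A. Montero, *Symmetries of voltage operations on polytopes, maps and maniplexes*, arXiv:2312.13184 (December 2023).
2. I. Hubard, E. Mochán and A. Montero, *Voltage operations on maniplexes, polytopes and maps*, Combinatorica 43 (2023), 385–420.
3. A. Orbanić, *F-actions and parallel-product decomposition of reflexible maps*, J. Algebraic Combin. 26 (2007), 507–527.
4. A. Orbanić, D. Pellicer and A. I. Weiss, *Map operations and k-orbit maps*, J. Combin. Theory Ser. A 117 (2010), 411–429.
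5. G. Brinkmann, F. Buccoliero and H. Van den Camp, *Preserving and increasing symmetries of polyhedral maps*, MATCH Commun. Math. Comput. Chem. 93 (2025), 131–161.
6. A. Malnič, R. Nedela and M. Škoviera, *Lifting graph automorphisms by voltage assignments*, European J. Combin. 21 (2000), 927–947.
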